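\documentclass[a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{Q}{Question}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\MM{\mathbb L^{<\omega}}
\newcommand\V{\mathcal V}
\newcommand\W{\mathcal W}
\newcommand\T{\mathcal T}
\newcommand\sd{\mathrm{SD}}
\newcommand\res{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\lh}{lh}

\subjclass[2020]{Primary 03C80; Secondary 03C55, 03E05, 03E65}
\keywords{Magidor--Malitz quantifiers, completeness, compactness, successor of a singular cardinal, microscopic approach, proxy principle, square, diamond.}

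\title[Magidor--Malitz logic at successors of singulars]{A microscopic approach to Magidor--Malitz logic at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Magidor and Malitz asked whether the axioms for their quantifiers are complete in the $\lambda^+$-interpretation.
For regular $\lambda$, Shelah obtained a positive answer from diamond principles.
We prove that the answer is positive for every singular strong limit $\lambda$ that satisfies $\square_\lambda$ and $2^\lambda=\lambda^+$.
The proof adapts the microscopic approach of Brodsky and Rinot from branches of a tree to types of a first-order theory.

It follows that in $L$ the logic is complete and countably compact at every successor cardinal,
and that the same holds at the successor of every singular strong limit cardinal unless $0^\sharp$ exists.
\end{abstract}
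\maketitle

\section{Introduction}
Recall that the logic $\MM$ of Magidor and Malitz \cite{MM} extends first-order logic by a quantifier $Q^n$ for every positive integer $n$.
For a regular uncountable cardinal $\kappa$, the \emph{$\kappa$-interpretation} reads $Q^nv_1\ldots v_n\,\theta$ as follows:
there is a set $X$ of size $\kappa$ such that $\theta$ holds of every $n$-tuple from $X$.
Thus $Q^1$ is the cardinality quantifier studied by Keisler \cite{Ke}, while $Q^2$ can say that a tree has neither chains nor antichains of size $\kappa$.
A completeness theorem for $\MM$ therefore constructs, in one stroke, a Souslin tree and every other object that has a consistent description of this kind.

Magidor and Malitz wrote down a recursive deductive system for $\MM$. An $\MM$-theory will be called \emph{consistent} if it is consistent in that system.

\begin{fact}[Magidor--Malitz, \cite{MM}]\label{mm}
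The system is sound for the $\kappa$-interpretation whenever $\kappa$ is regular and uncountable.
If $\diamondsuit(\omega_1)$ holds, then every countable consistent theory has a model in the $\aleph_1$-interpretation.
\end{fact}

They asked whether the system is also complete for the $\lambda^+$-interpretation (see \cite[\S2]{HLS}).
Work on this question has followed the division between regular and singular $\lambda$.

\begin{example} For the quantifier $Q^1$ alone, both cases are understood:\footnote{The square principles are defined in the appendix.}
\begin{itemize}
\item (Keisler, \cite{Ke}) Completeness holds in the $\aleph_1$-interpretation;
\item (Chang, \cite{Ch}) The gap-one two-cardinal theorem, and hence completeness, holds at $\lambda^+$ if $\lambda^{<\lambda}=\lambda$;
\item (Jensen, \cite{Je}) The same is true for singular $\lambda$ under GCH and $\square_\lambda$;
\item (Grossberg, \cite{Gr}) Under GCH and $\square_\lambda$, an omitting types theorem holds at $\lambda^+$ for singular $\lambda$;
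\item (Shelah, \cite{Sh89}) For a singular strong limit $\lambda$, completeness and an omitting types theorem at $\lambda^+$ are both equivalent to a weak form of $\square_\lambda$.
\end{itemize}
\end{example}

\begin{example}\label{regular} For the full logic $\MM$, the known results concern successors of regular cardinals:
\begin{itemize}
\item (Shelah, \cite{Sh81}) For regular $\lambda$, diamond principles at $\lambda$ and $\lambda^+$ yield compactness in the $\lambda^+$-interpretation;
\item (Shelah--Laflamme--Hart, \cite{HLS}) If $\lambda$ is regular and $\mathrm{Dl}_\lambda+\diamondsuit(\{\delta<\lambda^+\mid\cf(\delta)=\lambda\})$ holds,
then every consistent theory of size $\le\lambda$ has a model in the $\lambda^+$-interpretation;\footnote{The principle $\mathrm{Dl}_\lambda$ follows from $\diamondsuit(\lambda)$, and is true for $\lambda=\aleph_0$.}
\item (Abraham--Shelah, \cite{AS}) It is consistent that $\MM$ is not countably compact in the $\aleph_1$-interpretation.
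\end{itemize}
\end{example}

As far as we know, the singular case has remained open even in $L$; compare the account in \cite[\S1]{Ha}. We prove the following.

\begin{thm}\label{main}
Suppose that $\lambda$ is a singular strong limit cardinal, $\square_\lambda$ holds, and $2^\lambda=\lambda^+$.

Then every consistent $\MM$-theory of size $\le\lambda$ has a model in the $\lambda^+$-interpretation.
\end{thm}

\subsection{The method}
For regular $\lambda$, one builds the model from approximations of size $<\lambda$, and kills an unwanted homogeneous set at a stage $\delta$ of cofinality $\lambda$.
It matters that the part of an approximation below $\delta$ is bounded in $\delta$. If $\lambda$ is singular, then there are no stages of cofinality $\lambda$.

Our starting point is the \emph{microscopic approach} to Souslin trees of Brodsky and Rinot \cite{BR}.
There, a branch of length $\alpha$ is built along a club $C_\alpha$ from a coherent sequence.
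Each small step consults a guess attached to the next point of $C_\alpha$, and makes no reference to $\alpha$.
Consequently, the work done up to an accumulation point $\bar\alpha$ of $C_\alpha$ is a repetition of the work done at stage $\bar\alpha$, and the recursion can pass through $\bar\alpha$.
We shall build the type of the $\alpha$-th generator of a model in this manner. Two new issues arise.

$\br$ In a tree, every node of height above $\delta$ extends a node of height $\delta$, so that sealing one level takes care of all later ones.
In a model, later elements may realize new types over the part built before $\delta$.
Therefore, at stage $\delta$ we list all possible small types of later generators, and prescribe in advance how each of them is to be extended.
We call such a prescription a \emph{promise}. Each possible type is treated in its own gap of $C_\delta$.

$\br$ Making a promise forces us to enlarge the small set of parameters in use, and this happens transfinitely many times.
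The union of these enlargements has to be one of the small sets that the construction already controls.
This is what the microscopic approach provides: the union is contained in a set that was attached to an accumulation point of $C_\delta$.

Several ingredients come from earlier work. Large types and their amalgamation go back to \cite{Ke} and \cite{MM}, and we use them much as in \cite[\S2]{HLS}.
Our promises are relatives of the \emph{commitments} of \cite{HLS}.
Filtering a model coherently by small pieces is Jensen's device \cite{Je}, and the sets $D_i(\alpha)$ below resemble the balls of Todorcevic's function $\rho$ \cite{To}.
Choosing a longest possible configuration of copies is similar to an argument for capturing construction schemes \cite{CGT}.
The guessing sequence that we use exists by a theorem of Rinot \cite{Ri}.

\subsection{Sample corollaries}
The first corollary completes the answer, in $L$, to the question of Magidor and Malitz.

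\begin{cor} Assume $V=L$. For every infinite cardinal $\lambda$, every consistent $\MM$-theory of size $\le\lambda$ has a model in the $\lambda^+$-interpretation.
In particular, all infinite successor cardinals have the same valid sentences.
\end{cor}
\begin{proof} For singular $\lambda$, the hypotheses of Theorem~\ref{main} hold in $L$ by \cite{Je}. For regular $\lambda$, use the second item of Example~\ref{regular}.
The last assertion follows by soundness.
\end{proof}

\begin{cor}\label{compact} Let $\lambda$ be as in Theorem~\ref{main}, and let $\Gamma$ be an $\MM$-theory of size $\le\lambda$.
Suppose that every finite subset of $\Gamma$ has, in $V$ or in a forcing extension, a model in the $\kappa$-interpretation for some regular uncountable $\kappa$.
Then $\Gamma$ has a model in the $\lambda^+$-interpretation.

In particular, the $\lambda^+$-interpretation is compact for theories of size $\le\lambda$. Its valid sentences, in a recursive vocabulary, form a recursively enumerable set.
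\end{cor}
\begin{proof} By soundness and the absoluteness of derivability, $\Gamma$ is consistent. Now appeal to Theorem~\ref{main}.
\end{proof}

At $\aleph_1$, compactness can be destroyed without large cardinals \cite{AS}. At $(\beth_\omega)^+$ it cannot.

\begin{cor} If $0^\sharp$ does not exist, then the conclusions of Theorem~\ref{main} and Corollary~\ref{compact} hold for every singular strong limit cardinal $\lambda$.
\end{cor}
\begin{proof} By the covering lemma \cite{DJ}, $2^\lambda=\lambda^+=(\lambda^+)^L$. The second equality makes a $\square_\lambda$-sequence of $L$ into a $\square_\lambda$-sequence of $V$.
\end{proof}

\begin{remark} Granted large cardinals, $\square_\lambda$ cannot simply be deleted from Theorem~\ref{main}.
Consider the sentence describing a tree-like order ranked by a large linear order, such that the levels and the proper initial segments of the ranks are small and there are no large chains.
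An $\aleph_1$-Aronszajn tree shows that it is consistent. A model in the $\lambda^+$-interpretation, restricted to a cofinal set of ranks of order-type $\lambda^+$, is a $\lambda^+$-Aronszajn tree.
If $\lambda$ is a singular limit of strongly compact cardinals, then there is no such tree \cite{MS}, although $\lambda$ is a strong limit and $2^\lambda=\lambda^+$ \cite{So}.
\end{remark}

\subsection{Organization of this paper}
In Section~2, we introduce types and promises, and prove their extension properties.
Section~3 contains the main construction, which concerns first-order theories only.
In Section~4, we translate $\MM$ into that setting and derive Theorem~\ref{main}.
Section~5 is an appendix stating the combinatorial principles that we use.

\section{Types and promises}
In this section and the next, all formulas are first-order. We write $\exists^*y\,\psi$ for $\forall z\exists y(z<y\wedge\psi)$.
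For a set of ordinals $w$, we let $w(\eta)$ denote its $\eta$-th element, and $\acc(w):=\{\beta\in w\mid\sup(w\cap\beta)=\beta>0\}$.

\begin{definition}\label{suitable}
Let $\mathcal L$ be a language containing $<$, a unary predicate $U$ and a binary function symbol $e$.
A complete $\mathcal L$-theory $T$ is \emph{suitable} if it has Skolem terms and proves the following:
\begin{enumerate}
\item $<$ is a linear order with no last element;
\item $\forall x\forall y\,(y<x\rightarrow\exists z(U(z)\wedge e(x,z)=y))$;
\item the universal closure of $\exists^*y\exists z(U(z)\wedge\psi)\rightarrow\exists z(U(z)\wedge\exists^*y\,\psi)$, for every formula $\psi$.
\end{enumerate}
\end{definition}

Fix a suitable $T$ and a model $N$ of $T$. We use variables $y_\eta$ indexed by ordinals.
If $\bar y=(y_{\eta_1},\ldots,y_{\eta_k})$ with $\eta_1<\dots<\eta_k$, then $\exists^*\bar y$ stands for $\exists^*y_{\eta_1}\cdots\exists^*y_{\eta_k}$.
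A formula $\psi(\bar y)$ with parameters from $N$ is \emph{large} if $N\models\exists^*\bar y\,\psi$. A set of formulas is \emph{large} if all of its finite conjunctions are.
Largeness is not affected by dummy variables or by passing to an elementary extension.
Consequences of large formulas are large, and every large disjunction has a large disjunct.

A \emph{vocabulary} is a set $\V$ consisting of symbols of $\mathcal L$, including $<$ and $U$, and of elements of $N$, which serve as constants.
For a set of ordinals $I$, a \emph{$\V$-type in $I$} is a large set of $\V$-formulas, with free variables among $\{y_\eta\mid\eta\in I\}$, that contains every such formula or its negation.
Thus, all of our types are complete and large, and they are closed under conjunction.
We write $r\res\eta$ for the set of formulas in $r$ whose free variables have indices $<\eta$.

\begin{lemma}\label{types}
\begin{enumerate}
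\item Every large set of $\V$-formulas, with free variables indexed in $I$, extends to a $\V$-type in $I$.
\item If $r$ is a type, $\psi\in r$, and $\bar y$ lists the free variables of $\psi$ of index $\ge\eta$, then $\exists^*\bar y\,\psi\in r\res\eta$.
\item If $r$ is a type, and $r'\supseteq r\res\eta$ is a large set of formulas whose free variables have indices $<\eta$, then $r\cup r'$ is large.
Here $r'$ may use a bigger vocabulary.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a maximal large extension, and use the property of disjunctions.

(2) Otherwise $\psi\wedge\neg\exists^*\bar y\,\psi$ is large. Then so is $\exists^*\bar y\,\psi\wedge\neg\exists^*\bar y\,\psi$, which is absurd.

(3) Let $\psi\in r$, and let $\theta$ be a finite conjunction from $r'$. By (2), $\theta\wedge\exists^*\bar y\,\psi$ is large. This says that $\theta\wedge\psi$ is large.
\end{proof}

For an infinite cardinal $\nu$, let $\T(\V,\nu)$ be the set of all $\V$-types in $\ell$, where $\ell$ ranges over the successor ordinals below $\nu^+$.
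We call $\ell$ the \emph{length} of the type $s$, and denote it by $\lh(s)$.
Ordered by inclusion, $\T(\V,\nu)$ is a tree. If $|\V|\le\nu$, then it has size at most $2^\nu$.

\begin{definition}
Let $\mathcal S$ be either $\T(\V,\nu)$, in which case put $\epsilon:=0$,
or the \emph{cone} $\{s\in\T(\V,\nu)\mid t\s s\}$ above a type $t\in\T(\V,\nu)$, in which case define $\epsilon$ by $\lh(t)=\epsilon+1$.
A \emph{promise on $\mathcal S$ over a vocabulary $\W$} is a function $F$ with domain $\mathcal S$ such that:
\begin{itemize}
\item $F(s)$ is a $\W$-type in the interval $[\epsilon,\lh(s))$;
\item if $s\s s'$, then $F(s)\s F(s')$.
\end{itemize}
A promise $F'$ \emph{extends} $F$ if $F(s)\s F'(s)$ for all $s\in\mathcal S$.
\end{definition}

The pointwise union of a chain of promises is a promise over the union of their vocabularies.

\begin{lemma}\label{extend}
Suppose that $F$ is a promise on $\mathcal S$ over $\W$, that $\W'\supseteq\W$, and that $s^*\in\mathcal S$.
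Let $r\supseteq F(s^*)$ be a large set of $\W'$-formulas in the variables of $F(s^*)$.

Then $F$ extends to a promise $F'$ over $\W'$ with $r\s F'(s^*)$.
\end{lemma}
\begin{proof}
Extend $r$ to a $\W'$-type $r^*$, and let $F'(s):=r^*\res\lh(s)$ for all $s\s s^*$ in $\mathcal S$.
Define $F'(s)$ for the remaining $s$ by recursion on the length. Say $\lh(s)=\eta+1$.
If $\eta=\epsilon$, let $F'(s)$ be any $\W'$-type extending $F(s)$.
Otherwise, $\bigcup\{F'(s')\mid s'\in\mathcal S,\ s'\subsetneq s\}$ is a $\W'$-type in $[\epsilon,\eta)$ that contains $F(s)\res\eta$.
By Lemma~\ref{types}(3), its union with $F(s)$ is large. Let $F'(s)$ be a $\W'$-type extending this union.
\end{proof}

We first use promises to keep $U$ small.

\begin{lemma}\label{bottom}
Suppose that $\lambda$ is an uncountable strong limit cardinal, $\chi=\cf(\lambda)$, and $|\mathcal L|\le\lambda$.
Let $\langle\lambda_i\mid i<\chi\rangle$ be an increasing continuous sequence of uncountable cardinals, converging to $\lambda$, with $2^{\lambda_i}\le\lambda_{i+1}$.

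Then there are a model $N_0$ of $T$, an increasing continuous sequence of vocabularies $\langle\V_i\mid i<\chi\rangle$ and a sequence $\langle B_i\mid i<\chi\rangle$
such that, writing $\T_i:=\T(\V_i,\lambda_i)$:
\begin{enumerate}
\item $|\V_i|\le\lambda_i$, $\mathcal L\s\bigcup_{i<\chi}\V_i$, and $N_0$ is generated by the constants in $\bigcup_{i<\chi}\V_i$;
\item $B_i$ is a promise on $\T_i$ over $\V_{i+1}$, and $s\s B_i(s)$ for all $s\in\T_i$;
\item if $s\in\T_i$ and $\sigma$ is a $\V_i$-term with $U(\sigma)\in s$, then $(\sigma=c)\in B_i(s)$ for some $c\in N_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in a $\lambda^+$-saturated model $M$ of $T$. Write $\mathcal L$ as an increasing union $\bigcup_{i<\chi}\mathcal L_i$ with $|\mathcal L_i|\le\lambda_i$ and ${<},U\in\mathcal L_0$.
Let $\V_0:=\mathcal L_0$, and take unions at limits.

Suppose that $\V_i$ is given. The identity map is a promise on $\T_i$ over $\V_i$. Extend it to a promise over $\V_i\cup\mathcal L_{i+1}$.
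There are at most $\lambda_{i+1}$ pairs $(s,\sigma)$ as in (3), and we treat them one at a time, taking unions at limits.
Let $F$ be the current promise and $(s,\sigma)$ the current pair.
For each $\psi\in F(s)$, the formula $\psi\wedge U(\sigma)$ is large, so repeated use of Definition~\ref{suitable}(3) gives
$$M\models\exists z\,(U(z)\wedge\exists^*\bar y\,(\psi\wedge\sigma=z)).$$
By saturation, there is $c\in M$ such that $F(s)\cup\{\sigma=c\}$ is large.
Add $c$ to the vocabulary and apply Lemma~\ref{extend}.
Let $\V_{i+1}$ and $B_i$ be the final vocabulary and promise.

Finally, let $N_0\prec M$ be generated by all the constants that were added.
\end{proof}

\section{Constructing models from the proxy principle}
We begin with a first-order substitute for the absence of large homogeneous sets.

\begin{definition}\label{thin}
A formula $\varphi(v_1,\ldots,v_n)$ with parameters from $N$ is \emph{thin} if,
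for every nonempty finite tuple $\bar y$, every formula $\psi(\bar y)$ and every term $\sigma(\bar y)$ with parameters from $N$, the following holds in $N$:
$$\forall z\,\exists^*\bar y\,(\psi(\bar y)\wedge z<\sigma(\bar y))\ \longrightarrow\
\exists^*\bar y^1\cdots\exists^*\bar y^n\Big(\bigwedge_{m=1}^n\psi(\bar y^m)\wedge\neg\varphi(\sigma(\bar y^1),\ldots,\sigma(\bar y^n))\Big).$$
\end{definition}

The hypothesis of the next theorem is $\sd_\lambda$, square with built-in diamond. It is equivalent to an instance of the proxy principle of \cite{BR}; see Fact~\ref{proxy}.

\begin{thm}\label{construction}
Suppose that $\lambda$ is an uncountable strong limit cardinal and $\sd_\lambda$ holds. Let $T$ be a suitable theory in a language of size $\le\lambda$.

Then $T$ has a model $N$ such that:
\begin{enumerate}
\item $|N|=\lambda^+$, and every proper initial segment of $N$ has size $\le\lambda$;
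\item for every thin formula $\varphi(v_1,\ldots,v_n)$ and every $X\s N$ of size $\lambda^+$, there are $b_1,\ldots,b_n\in X$ with $N\models\neg\varphi(b_1,\ldots,b_n)$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $\chi,\lambda_i,N_0,\V_i,\T_i,B_i$ as in Lemma~\ref{bottom}.
Fix $\langle(C_\alpha,Z_\alpha)\mid\alpha<\lambda^+\rangle$ as in Fact~\ref{guess}, where $C_0:=\emptyset$ and $C_{\alpha+1}:=\{\alpha\}$.
We may assume that $\mathcal L\s H_{\lambda^+}$ and that the universe of $N_0$ is an ordinal.
Fix a well-ordering of $H_{\lambda^+}$. Whenever we choose a type, a promise or a witness below, we take the least one in this well-ordering.

Put $\mu_0:=0$ and $\mu_i:=\lambda_i$ for nonzero $i<\chi$. The intervals $J_i:=[\mu_i,\mu_{i+1})$ partition $\lambda$.
An \emph{$i$-task} is a triple $(s,\sigma,\varphi)$, where $s\in\T_i$, $\sigma$ is a $\V_i$-term in the variables of $s$,
and $\varphi(v_1,\ldots,v_n)$, for some $n\ge1$, is a $\V_i$-formula whose other free variables are among the variables of $s$.
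There are at most $\lambda_{i+1}$ many $i$-tasks. Assign an $i$-task to every successor ordinal in $J_i$, so that each $i$-task is assigned at least once.

\medskip\noindent\textbf{The requirements.}
We shall build a continuous elementary chain $\langle N_\alpha\mid\alpha<\lambda^+\rangle$. The universe of each $N_\alpha$ will be an ordinal below $\lambda^+$,
and $N_{\alpha+1}$ will be generated by $N_\alpha$ and one element $a_\alpha$.
At stage $\alpha$ we also define, for all $i<\chi$, a set $D_i(\alpha)\s\alpha$, a type $t_i(\alpha)\in\T_i$ and a promise $F^\alpha_i$.

Write $D_i[\alpha]:=D_i(\alpha)\cup\{\alpha\}$. A set of ordinals $w$ is an \emph{$i$-path} if $D_i(\beta)=w\cap\beta$ for all $\beta\in w$.
For any set $w$ of stages, let $\bar a_w$ be the sequence $\langle a_\beta\mid\beta\in w\rangle$, and let $\V_i(w):=\V_i\cup\{a_\beta\mid\beta\in w\}$.
For a formula or term $\psi$, let $\psi^w$ be the result of substituting $a_{w(\eta)}$ for every free $y_\eta$ with $\eta<\otp(w)$.
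We use the same notation for sets of formulas. We shall maintain the following:
\begin{enumerate}
\item[(a)] $\langle D_i(\alpha)\mid i<\chi\rangle$ is $\s$-increasing and continuous with union $\alpha$, and $D_i(\alpha)$ is an $i$-path of size $\le\lambda_i$;
\item[(b)] every formula over $N_\alpha$ satisfied by $a_\alpha$ is large, and $\bar a_{D_i[\alpha]}$ realizes $t_i(\alpha)$, which has length $\otp(D_i[\alpha])$;
\item[(c)] $F_i^\alpha$ is a promise on the cone of $\T_i$ above $t_i(\alpha)$, over $\V_{i+1}(D_{i+1}(\alpha))$, and $a_\alpha$ realizes $F^\alpha_i(t_i(\alpha))$;
\item[(d)] if $u=D_i(\alpha)$ and $t_i(\alpha)\s s\in\T_i$, then $B_i(s)^u\s F^\alpha_i(s)$, and $F^\beta_i(s)^u\s F^\alpha_i(s)$ for all $\beta\in u$.
\end{enumerate}
By (b), $a_\alpha$ lies above all of $N_\alpha$. By (b) and induction on $k$, we also have:
\begin{equation}\label{generic}
\text{if }\delta\le\beta_1<\dots<\beta_k,\text{ then every formula over }N_\delta\text{ satisfied by }(a_{\beta_1},\ldots,a_{\beta_k})\text{ is large.}
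\end{equation}

\medskip\noindent\textbf{Stage $\alpha$.}
By recursion on $i<\chi$, we define $D_i(\alpha)$ and a $\V_i(D_i(\alpha))$-type $p_i$ in one variable, both increasing with $i$.
We identify one-variable types that differ only in the name of the variable.
Let $D_0(\alpha):=\emptyset$, and let $p_0$ be the least $\V_0$-type in the variable $y_0$.
At limit $i$, take unions; by (a) at the earlier stages, the result is an $i$-path.
The passage from $i$ to $i+1$ is called \emph{round $i$}, and we now describe it.

Put $u:=D_i(\alpha)$ and $\epsilon:=\otp(u)$. Write $p_i$ in the variable $y_\epsilon$, and let
$$t=t_i(\alpha):=\{\psi\mid\psi\text{ is a }\V_i\text{-formula in }\langle y_\eta\mid\eta\le\epsilon\rangle\text{ and }\psi^u\in p_i\}.$$
If $\psi\in t$, then $\bar a_u$ satisfies $\exists^*y_\epsilon\,\psi$, so that $\psi$ is large by \eqref{generic}. Hence $t\in\T_i$.
Since $u$ is an $i$-path, $t_i(\beta)\s t$ for all $\beta\in u$.

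A \emph{state} is a pair $(w,F)$, where $w$ is an $(i+1)$-path with $u\s w\s\alpha$, and $F$ is a promise on the cone above $t$, over $\V_{i+1}(w)$.
Put $w_0:=\bigcup_{\beta\in u}D_{i+1}[\beta]$, and for $s\supseteq t$ in $\T_i$, put
$$G(s):=\begin{cases}B_i(s),&\text{if }u=\emptyset;\\ \bigcup_{\beta\in u}F^\beta_i(s)^u,&\text{otherwise.}\end{cases}$$

\begin{claim}\label{initial} $(w_0,G)$ is a state, and $B_i(s)^u\s G(s)$ for all $s\supseteq t$.
\end{claim}
\begin{proof}
We may assume that $u\ne\emptyset$. Let $\beta<\beta'$ be in $u$. Then $\beta\in D_i(\beta')\s D_{i+1}(\beta')$, so $D_{i+1}[\beta]$ is an initial segment of $D_{i+1}[\beta']$.
Thus $w_0$ is an $(i+1)$-path. By (d) at the stages $\beta$ and $\beta'$,
$$B_i(s)^u\s F^\beta_i(s)^u\s F^{\beta'}_i(s)^u.$$
So $G(s)$ contains $B_i(s)^u$ and is closed under conjunction. Clearly, $G$ is monotone.

Consider a $\V_{i+1}(w_0)$-formula with free variables indexed in $[\epsilon,\lh(s))$.
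It is a $\V_{i+1}(D_{i+1}[\beta])$-formula for some $\beta\in u$.
After replacing $a_\beta$ by $y_{\otp(u\cap\beta)}$, we get a formula that is decided by $F^\beta_i(s)$. Hence $G(s)$ decides the original formula.

It remains to show that $\psi^u$ is large whenever $\beta\in u$ and $\psi\in F^\beta_i(s)$.
Let $\beta'$ be the largest among $\beta$ and the ordinals $u(\eta)$ such that $\eta<\epsilon$ and $y_\eta$ is free in $\psi$.
By (d), $\psi':=\psi^{u\cap\beta'}$ belongs to $F^{\beta'}_i(s)$.
Its free variables are among $y_{\otp(u\cap\beta')}$ and a tuple $\bar y$ of variables with indices $\ge\epsilon$.
By Lemma~\ref{types}(2), $\exists^*\bar y\,\psi'$ belongs to $F^{\beta'}_i(s)\res(\otp(u\cap\beta')+1)=F^{\beta'}_i(t_i(\beta'))$.
By (c), it is satisfied by $a_{\beta'}$. That is, $\psi^u$ is large.
\end{proof}

Round $i$ starts at the state $(w_0,G)$, and produces an increasing chain of states.
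If $(w,F)$ is a state, $\beta<\alpha$ and $w\s D_{i+1}(\beta)$, then to \emph{move to $\beta$} is to replace $w$ by $D_{i+1}[\beta]$,
and to replace $F$ by an extension over $\V_{i+1}(D_{i+1}[\beta])$. Such an extension exists by Lemma~\ref{extend}.

The round has one \emph{step} for each $\xi\in J_i$ with $\xi<\otp(C_\alpha)$, taken in increasing order.
The state $(w,F)$ on entering step $\xi$ is the union of the initial state and the outcomes of the earlier steps of the round. Write $\gamma:=C_\alpha(\xi)$.

\medskip
$\br$ If $\xi=0$, do nothing.

$\br$ If $\xi$ is a nonzero limit ordinal, move to $\gamma$. Claim~\ref{coherence} below shows that this is possible.

$\br$ Suppose that $\xi$ is a successor ordinal. Put $\gamma^-:=C_\alpha(\xi-1)$, and let $(s,\sigma,\varphi(v_1,\ldots,v_n))$ be the task assigned to $\xi$.
Do nothing unless $t\s s$ and every $y_\eta$ that is free in $\varphi$ has $\eta<\epsilon$.
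If these conditions hold, put $\ell:=\lh(s)$ and $r:=F(s)$. The variables of $r$ are $\bar y:=\langle y_\eta\mid\epsilon\le\eta<\ell\rangle$.
For $1\le m\le n$, let $\bar y^m:=\langle y_{\ell\cdot m+\eta}\mid\epsilon\le\eta<\ell\rangle$. Consider
\begin{equation}\label{amalgam}
r(\bar y^1)\cup\dots\cup r(\bar y^n)\cup\{\neg\varphi^u(\sigma^u(\bar y^1),\ldots,\sigma^u(\bar y^n))\}.
\end{equation}
If this set is not large, do nothing. Otherwise, extend it to a $\V_{i+1}(w)$-type $q$ in $\bar y^1,\ldots,\bar y^n$.
Let $q_k$ be the restriction of $q$ to $\bar y^1,\ldots,\bar y^k$. Note that $q_1=r(\bar y^1)$.

For $1\le k\le n$ and a set $Z$, call $(\beta,\bar b^1,\ldots,\bar b^k)$ a \emph{$k$-witness for $Z$} if:
\begin{itemize}
\item $\gamma^-<\beta$ and $w\s D_{i+1}(\beta)$;
\item each $\bar b^m$ is a sequence, indexed by $[\epsilon,\ell)$, of elements of $\{a_{\beta'}\mid\beta'\in D_{i+1}[\beta]\}$;
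\item $(\bar b^1,\ldots,\bar b^k)$ realizes $q_k$, and $\sigma^u(\bar b^m)\in Z$ for $1\le m\le k$.
\end{itemize}
Let $k$ be the largest integer with $1\le k<n$ for which there is a $k$-witness for $Z_\gamma$ with $\beta<\gamma$.
If there is no such integer, put $k:=0$ and do nothing. Otherwise, choose such a witness, and let
$$r':=\{\psi(\bar b^1,\ldots,\bar b^k,\bar y)\mid\psi(\bar y^1,\ldots,\bar y^{k+1})\in q_{k+1}\}.$$
This set contains $r$. It is large, because $\exists^*\bar y^{k+1}\psi\in q_k$ for all $\psi\in q_{k+1}$, by Lemma~\ref{types}(2).\footnote{Here only the finitely many variables that occur in $\psi$ are quantified.}
Move to $\beta$, using Lemma~\ref{extend} to choose the new promise so that its value at $s$ contains $r'$.

\medskip
After all the steps of the round, let $(w,F)$ be the union of the states obtained so far.
If $\otp(C_\alpha)<\mu_{i+1}$, we add a \emph{closing step}: if some $\beta\in C_\alpha$ satisfies $w\s D_{i+1}(\beta)$, move to the least such $\beta$.
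The final state is by definition $(D_{i+1}(\alpha),F^\alpha_i)$, and we let $p_{i+1}:=F^\alpha_i(t)$.

By Claim~\ref{initial}, $p_i=t^u\s B_i(t)^u\s p_{i+1}$, and (d) holds.
The round makes at most $\lambda_{i+1}$ moves, so that $|D_{i+1}(\alpha)|\le\lambda_{i+1}$.

\begin{claim}\label{coherence} On entering a nonzero limit step $\xi\in J_i$, we have $w\s D_{i+1}(\gamma)$, where $\gamma=C_\alpha(\xi)$.
\end{claim}
\begin{proof}
As $\gamma\in\acc(C_\alpha)$, we have $C_\gamma=C_\alpha\cap\gamma$ and $\otp(C_\gamma)=\xi$.
Since $\mu_i\le\xi$, no round $j<i$ has a closing step, either at stage $\alpha$ or at stage $\gamma$.

The initial state of a round $j$ is determined by the $j$-path and the type $p_j$ produced so far, together with the objects built at the stages in that path.
The outcome of a step $\zeta$ is determined by these data, the current state, the ordinal $\zeta$, the set $C_\alpha\cap(C_\alpha(\zeta)+1)$, and the objects attached to ordinals $\le C_\alpha(\zeta)$.
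Moreover, $N_\gamma\prec N_\alpha$, so the two models agree on largeness and satisfaction.
By induction, the stages $\alpha$ and $\gamma$ therefore run identically through all rounds $j<i$, and through the steps $\zeta<\xi$ of round $i$.
Thus $w$ is the path that stage $\gamma$ holds just before the closing step of round $i$. This path is contained in $D_{i+1}(\gamma)$.
\end{proof}

Inspecting the three kinds of steps, and noting that $\xi$ and $\xi+1$ always lie in the same $J_i$, we see that
\begin{equation}\label{top}
\text{after any step }\xi,\text{ the path }w\text{ is empty or has a maximum, which is at most }C_\alpha(\xi).
\end{equation}

\begin{claim} $\bigcup_{i<\chi}D_i(\alpha)=\alpha$.
\end{claim}
\begin{proof}
Call this union $D$. If $\beta'<\beta\in D$, then $\beta'\in D_j(\beta)\s D_j(\alpha)$ for all large enough $j$. So $D$ is an ordinal.
Because of the limit steps, $\acc(C_\alpha)\s D$.

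Suppose that $D<\alpha$, and pick $\beta\in C_\alpha\setminus D$. Then $\acc(C_\alpha)\s\beta$.
Hence there is a largest $\xi_0<\otp(C_\alpha)$ that is zero or a limit, and $\otp(C_\alpha)\le\xi_0+\omega<\lambda$.
In particular, $C_\alpha\cap[C_\alpha(\xi_0),\beta)$ is finite.
Consider the moves made after step $\xi_0$, in all rounds. Each of them goes to an ordinal in $D\s\beta$.
A move at a step $\xi$ goes above $C_\alpha(\xi-1)$, and a closing move goes to an element of $C_\alpha$ above the current path.
So there are only finitely many such moves.

By \eqref{top}, the path is empty or has a maximum after step $\xi_0$.
Neither the passage from $u$ to $w_0$ nor the unions at limits change this maximum; only moves do.
Thus either the path is always empty, or there is $\beta_0<\beta$ such that, for all large enough $i$, the path is $D_{i+1}[\beta_0]$ throughout round $i$.
In both cases, for all large enough $i$ it is contained in $D_{i+1}(\beta)$.
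Then the closing step makes a move in every late enough round. This is a contradiction.
\end{proof}

It follows that $\bigcup_{i<\chi}p_i$ is a type over the vocabulary $\bigcup_{i<\chi}\V_i\cup\{a_\beta\mid\beta<\alpha\}$.
Being large, it is finitely satisfiable in $N_\alpha$. Let $a_\alpha$ realize it in an elementary extension of $N_\alpha$, and let $N_{\alpha+1}$ be generated by $N_\alpha\cup\{a_\alpha\}$.
Rename the new elements so that the universe is an ordinal.
Every element of $N_\alpha$ is the value of a closed term of the above vocabulary, so (b) holds. Now (a)--(d) have all been secured, and stage $\alpha$ is complete.

\medskip\noindent\textbf{Verification.}
Let $N:=\bigcup_{\alpha<\lambda^+}N_\alpha$. Its universe is $\lambda^+$; we write $<^N$ for its ordering.
Requirements (c) and (d), taken at stage $\rho$, say that all promises are kept:
\begin{equation}\label{kept}
\begin{gathered}
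\text{if }s=t_i(\rho),\text{ then }\bar a_{D_i[\rho]}\text{ realizes }B_i(s),\\
\text{and }\bar a_{D_i[\rho]\setminus\delta}\text{ realizes }F^\delta_i(s)\text{ for every }\delta\in D_i[\rho].
\end{gathered}
\end{equation}

\begin{claim} Every proper initial segment of $(N,<^N)$ has size $\le\lambda$.
\end{claim}
\begin{proof}
Let $b\in U^N$. By (a), $b=\sigma(\bar a_{D_i[\rho]})$ for some $\rho<\lambda^+$, $i<\chi$ and $\V_i$-term $\sigma$.
Then $U(\sigma)\in t_i(\rho)$. By Lemma~\ref{bottom}(3) and \eqref{kept}, $b\in N_0$.
So $|U^N|\le\lambda$, and Definition~\ref{suitable}(2) finishes the proof.
\end{proof}

\begin{claim}
If $\varphi_0(v_1,\ldots,v_n)$ is thin and $X\s N$ has size $\lambda^+$, then $\varphi_0$ fails for some $n$-tuple from $X$.
\end{claim}
\begin{proof}
We may assume that each parameter of $\varphi_0$ is a constant from $\bigcup_{i<\chi}\V_i$ or is one of the $a_\beta$.
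Fix a large regular $\Theta$. Let $E$ be a club of ordinals of the form $\mathcal M\cap\lambda^+$, where $\mathcal M\prec H_\Theta$, $\lambda\s\mathcal M$,
and $X$, $\varphi_0$ and the whole construction are elements of $\mathcal M$.
By Fact~\ref{guess}, fix $\delta<\lambda^+$ such that
$$\otp(C_\delta)=\lambda\quad\text{and}\quad C_\delta\s\{\gamma\in E\mid Z_\gamma=X\cap\gamma\}.$$
Every $a_\beta$ occurring in $\varphi_0$ has $\beta<\delta$. By the previous claim, there is $b\in X$ with $a_\delta<^Nb$.

Write $b$ as the value of a term. By (a), there are $\rho\ge\delta$ and $i<\chi$ such that $\delta\in D_i[\rho]$,
and both this term and $\varphi_0$ are in the vocabulary $\V_i(D_i[\rho])$.
Put
$$s:=t_i(\rho),\qquad u:=D_i(\delta)=D_i[\rho]\cap\delta,\qquad\bar b:=\bar a_{D_i[\rho]\setminus\delta}.$$
Then $t_i(\delta)\s s$. Replacing generators by the corresponding variables, we obtain an $i$-task $(s,\sigma,\varphi)$
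with $\sigma^u(\bar b)=b$ and $\varphi^u=\varphi_0$, in which every $y_\eta$ free in $\varphi$ has $\eta<\otp(u)$.
Let $\xi\in J_i$ be a successor ordinal to which this task is assigned.
As $\otp(C_\delta)=\lambda$, step $\xi$ was carried out at stage $\delta$. We use the notation $w,r,\gamma^-,\gamma$ of that step.

Let us check that the set \eqref{amalgam} was large.
Let $\psi\in r$. By \eqref{kept}, $\bar b$ realizes $F^\delta_i(s)\supseteq r$.
So, for every $z\in N_\delta$, the sequence $\bar b$ satisfies $\psi\wedge z<\sigma^u$, and this formula is large by \eqref{generic}.
Therefore $\forall z\exists^*\bar y(\psi\wedge z<\sigma^u)$ holds in $N_\delta$, and hence in $N$.
Since $\varphi_0$ is thin, $\bigwedge_m\psi(\bar y^m)\wedge\neg\varphi_0(\sigma^u(\bar y^1),\ldots,\sigma^u(\bar y^n))$ is large.
As $r$ is closed under conjunction, \eqref{amalgam} is large.

Thus the step produced a type $q$, an integer $k<n$, and sequences $\bar b^1,\ldots,\bar b^k$ (none, if $k=0$).
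We claim that $(\rho,\bar b^1,\ldots,\bar b^k,\bar b)$ is a $(k+1)$-witness for $X$.
First, $\gamma^-<\rho$, and all paths held in round $i$ of stage $\delta$ are contained in $D_{i+1}(\delta)\s D_{i+1}(\rho)$.
Also $D_i[\rho]\s D_{i+1}[\rho]$. This gives the first two conditions.
Next, $\bar b$ realizes $r$, and if $k>0$ it realizes $r'\s F^\delta_i(s)$. So $(\bar b^1,\ldots,\bar b^k,\bar b)$ realizes $q_{k+1}$.
Finally, $\sigma^u(\bar b^m)\in Z_\gamma\s X$ for all $m$, and $\sigma^u(\bar b)=b\in X$.

Suppose that $k+1<n$. Let $\mathcal M$ witness that $\gamma\in E$.
By \eqref{top}, $w$ is either empty or equal to $D_{i+1}[\beta_0]$ for some $\beta_0\le\gamma^-$. So $w\in\mathcal M$.
The objects $q$ and $\sigma^u$ belong to sets of size at most $2^{\lambda_{i+1}}<\lambda$ that are elements of $\mathcal M$, so they belong to $\mathcal M$ as well.
By elementarity, $\mathcal M$ contains a $(k+1)$-witness for $X$.
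Its first coordinate lies below $\gamma$, and so do the $k+1$ values of $\sigma^u$.
Since $Z_\gamma=X\cap\gamma$, it is a $(k+1)$-witness for $Z_\gamma$. This contradicts the maximality of $k$.

So $k+1=n$, and $(\bar b^1,\ldots,\bar b^{n-1},\bar b)$ realizes $q$.
By \eqref{amalgam}, $\varphi_0$ fails for the tuple $(\sigma^u(\bar b^1),\ldots,\sigma^u(\bar b^{n-1}),b)$ of elements of $X$.
\end{proof}
This completes the proof of the theorem.
\end{proof}

It may help to compare this with the Souslin-tree construction of \cite[Proposition~2.3]{BR}.
A state corresponds to the current node of a branch, a successor step corresponds to entering a guessed antichain,
and Claim~\ref{coherence} corresponds to the verification that the limit of the branch is already in the tree.
The tree construction needs no counterpart of (d), and it needs only cofinally many correct guesses along $C_\delta$.
Here, the relevant task depends on the element $b$, which is built after stage $\delta$ is over. This is why we ask for a correct guess in all $\lambda$ gaps of $C_\delta$.

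\section{The Magidor--Malitz quantifiers}
The next lemma is the usual reason for the soundness of axioms of Magidor--Malitz type. We include its proof.

\begin{lemma}\label{sound}
Let $A$ be a structure with universe $\omega_1$, in which $<$ is the usual order, and let $\varphi(v_1,\ldots,v_n)$ be a formula with parameters.
If there is no uncountable set all of whose increasing $n$-tuples satisfy $\varphi$, then $\varphi$ is thin in $A$.
\end{lemma}
\begin{proof}
Suppose that $\psi(\bar y)$ and $\sigma(\bar y)$ violate Definition~\ref{thin}, and let $d$ be the length of $\bar y$.
The dual of $\exists^*$ is ``for all sufficiently large''.
So there is a function $g:{}^{<nd}\omega_1\rightarrow\omega_1$ such that
$$\bigwedge_{m=1}^n\psi(\bar c^m)\rightarrow\varphi(\sigma(\bar c^1),\ldots,\sigma(\bar c^n))$$
holds whenever every entry of the concatenation of $\bar c^1,\ldots,\bar c^n$ exceeds the value of $g$ at the sequence of preceding entries.

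We choose $d$-tuples $\bar c_\zeta$ by recursion on $\zeta<\omega_1$.
Let $z$ bound $\{\sigma(\bar c_{\zeta'})\mid\zeta'<\zeta\}$.
As $A\models\exists^*\bar y(\psi\wedge z<\sigma)$, we can choose the entries of $\bar c_\zeta$ one at a time, each as large as we wish, so that $\psi(\bar c_\zeta)$ and $z<\sigma(\bar c_\zeta)$ hold.
Take each entry above the values of $g$ at all sequences formed from the countably many entries chosen before it.
Then $\{\sigma(\bar c_\zeta)\mid\zeta<\omega_1\}$ is uncountable, and all of its increasing $n$-tuples satisfy $\varphi$. This is a contradiction.
\end{proof}

\begin{thm}\label{complete}
Suppose that $\lambda$ is an uncountable strong limit cardinal and $\sd_\lambda$ holds.

Then every consistent $\MM$-theory $\Gamma$ of size $\le\lambda$ has a model in the $\lambda^+$-interpretation.
\end{thm}
\begin{proof}
We may assume that the language $\tau$ of $\Gamma$ has size $\le\lambda$.
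Add to $\tau$ the symbols $<,U,e$, a unary predicate $P$, a predicate $R_\phi(\bar x)$ for every $\MM$-formula $\phi(\bar x)$ of $\tau$,
and a function symbol $H_\phi(\bar x,z)$ whenever $\phi$ begins with some $Q^n$.
Close the result under the addition of Skolem functions, obtaining a language $\mathcal L$ of size $\le\lambda$.
For $\phi(\bar x)=Q^n\bar v\,\theta(\bar v,\bar x)$, put
$$\phi^\dagger(\bar v,\bar x):=\bigwedge_{m=1}^nP(v_m)\ \wedge\bigwedge_{f:\{1,\ldots,n\}\to\{1,\ldots,n\}}R_\theta(v_{f(1)},\ldots,v_{f(n)},\bar x).$$
Let $T_0$ be the first-order $\mathcal L$-theory that says the following, where $\bar x$ always ranges over tuples from $P$:
\begin{enumerate}
\item[(i)] the Skolem axioms and Clauses (1)--(3) of Definition~\ref{suitable} hold;
\item[(ii)] $P$ is the universe of a $\tau$-substructure; on $P$, $R_\phi$ agrees with $\phi$ for atomic $\phi$,
and $\phi\mapsto R_\phi$ commutes with the connectives and with the first-order quantifiers relativized to $P$;
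\item[(iii)] if $\phi=Q^n\bar v\,\theta$ and $R_\phi(\bar x)$, then $H_\phi(\bar x,\cdot)$ is an injection of the universe into $P$,
and $R_\theta(\bar v,\bar x)$ holds for every $n$-tuple $\bar v$ from its range;
\item[(iv)] if $\phi=Q^n\bar v\,\theta$ and $\neg R_\phi(\bar x)$, then $\phi^\dagger(\bar v,\bar x)$ is thin;
\item[(v)] $R_\phi$ holds for every $\phi\in\Gamma$.
\end{enumerate}
Item (iv) is a scheme. It has an axiom for each $\mathcal L$-formula $\psi$ and $\mathcal L$-term $\sigma$ in Definition~\ref{thin}, with their parameters universally quantified.

\begin{claim} $T_0$ has a model.
\end{claim}
\begin{proof}
Consider a finite part of $T_0$. It involves a finite $\tau_0\s\tau$ and a finite set $\Gamma_0\s\Gamma$ of sentences of $\tau_0$.
After renaming symbols, we may assume that these objects are hereditarily finite.
Derivability is absolute, so $\Gamma_0$ is consistent in $L$.

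Work in $L$, where $\diamondsuit(\omega_1)$ holds. By Fact~\ref{mm}, $\Gamma_0$ has a model in the $\aleph_1$-interpretation.
By closing under witnesses for $\exists$ and for the quantifiers $Q^n$, we may take it to have size $\le\aleph_1$, say with universe $P\s\omega_1$.
Form a structure on $\omega_1$ as follows. Extend the symbols of $\tau_0$ arbitrarily, let $<$ be the usual order, let $U:=\omega$, and let $e(x,\cdot)$ map $\omega$ onto $x$ for all nonzero $x$.
For $\phi$ in the language $\tau_0$, interpret $R_\phi$ as the set of tuples from $P$ that satisfy $\phi$,
and let $H_\phi(\bar x,\cdot)$ enumerate a witnessing set whenever there is one. Then add Skolem functions.

Items (i), (ii), (iii) and (v) hold for the symbols involved, with Definition~\ref{suitable}(3) following from the regularity of $\omega_1$.
If all increasing $n$-tuples from an uncountable set $X$ satisfy $\phi^\dagger(\bar v,\bar x)$, then $X$ witnesses $\phi(\bar x)$.
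So (iv) holds by Lemma~\ref{sound}.

First-order satisfaction is absolute, so the finite part has a model in $V$. Now apply the compactness theorem.
\end{proof}

Every completion $T$ of $T_0$ is suitable. Fix one, and let $N$ be given by Theorem~\ref{construction}.
Let $M$ be the $\tau$-structure with universe $P^N$.
We show by induction on $\phi$ that, for all $\bar c$ from $M$,
$$M\models\phi(\bar c)\text{ in the }\lambda^+\text{-interpretation}\iff N\models R_\phi(\bar c).$$
By (ii), only the case $\phi=Q^n\bar v\,\theta$ needs attention.

$\br$ If $N\models R_\phi(\bar c)$, then the range of $H_\phi(\bar c,\cdot)$ has size $|N|=\lambda^+$.
By (iii) and the induction hypothesis, it witnesses that $M\models\phi(\bar c)$.

$\br$ Suppose that $X\s M$ witnesses that $M\models\phi(\bar c)$.
By the induction hypothesis, $\phi^\dagger(\bar v,\bar c)$ holds in $N$ for every $n$-tuple from $X$.
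By Theorem~\ref{construction}(2), this formula is not thin. So $N\models R_\phi(\bar c)$, by (iv).

By (v), $M$ is a model of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] By Fact~\ref{rinot} and Theorem~\ref{complete}.
\end{proof}

We used that $\lambda$ is a strong limit in order to bound the number of types over a small vocabulary. We do not know whether this can be avoided.

\begin{Q} Does the conclusion of Theorem~\ref{main} follow from $\square_\lambda$ and $2^\lambda=\lambda^+$ for every singular cardinal $\lambda$?
\end{Q}

\section{Appendix: Combinatorial principles}
Throughout this section, $\lambda$ is an uncountable cardinal.

\begin{definition}[Jensen, \cite{Je}] A \emph{$\square_\lambda$-sequence} is a sequence $\langle C_\alpha\mid\alpha<\lambda^+\rangle$ such that, for each nonzero limit $\alpha$,
$C_\alpha$ is a club in $\alpha$ of order-type $\le\lambda$, and $C_{\bar\alpha}=C_\alpha\cap\bar\alpha$ for all $\bar\alpha\in\acc(C_\alpha)$.
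The principle $\square_\lambda$ says that such a sequence exists.
\end{definition}

\begin{definition}[Gray \cite{Gray}; Abraham--Shelah--Solovay \cite{ASS}]
The principle $\sd_\lambda$ says that there are a $\square_\lambda$-sequence $\langle S_\alpha\mid\alpha<\lambda^+\rangle$ and sets $Z_\alpha\s\alpha$ such that:
\begin{itemize}
\item $Z_{\bar\alpha}=Z_\alpha\cap\bar\alpha$ whenever $\bar\alpha\in\acc(S_\alpha)$;
\item for every $X\s\lambda^+$ and every club $E\s\lambda^+$, some limit $\alpha<\lambda^+$ satisfies $Z_\alpha=X\cap\alpha$, $\acc(S_\alpha)\s E$ and $\otp(\acc(S_\alpha))=\lambda$.
\end{itemize}
\end{definition}

\begin{fact}[Rinot \cite{Ri}, with Shelah \cite{Sh10}]\label{rinot}
If $\lambda$ is singular, $\square_\lambda$ holds and $2^\lambda=\lambda^+$, then $\sd_\lambda$ holds.
\end{fact}

\begin{fact}[Brodsky--Rinot, {\cite[Corollary~3.11]{BR}}]\label{proxy}
$\sd_\lambda$ is equivalent to the instance
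$$\mathrm P(\lambda^+,2,{\sqsubseteq},1,\{E^{\lambda^+}_{\cf(\lambda)}\},2,\lambda^+,\mathcal E_\lambda)$$
of the proxy principle. This instance is the conjunction of $\diamondsuit(\lambda^+)$ and the existence of a $\square_\lambda$-sequence $\langle C_\alpha\mid\alpha<\lambda^+\rangle$ with the following property.
For every cofinal $A\s\lambda^+$, there are stationarily many $\alpha$ of cofinality $\cf(\lambda)$ for which $A$ contains a final segment of $C_\alpha\setminus\acc(C_\alpha)$.
\end{fact}

\begin{fact}[Brodsky--Rinot, {\cite[Lemma~3.4]{BR}}]\label{guess}
If $\sd_\lambda$ holds, then there are a $\square_\lambda$-sequence $\langle C_\alpha\mid\alpha<\lambda^+\rangle$ and sets $Z_\alpha\s\alpha$ with the following property.
For every $X\s\lambda^+$ and every club $E\s\lambda^+$, there is a limit $\delta<\lambda^+$ such that $\otp(C_\delta)=\lambda$ and
$C_\delta\s\{\gamma\in E\mid Z_\gamma=X\cap\gamma\}$.
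\end{fact}

\end{document}
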